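\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Sc}{{\mathbb S}^1}
\newcommand{\T}{{\mathcal T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Muckenhoupt criterion for the stability of finite difference\\
schemes with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize power boundedness for scalar one step finite difference schemes on a half-line with arbitrary bounded boundary conditions, local or not. The interior scheme only has to satisfy the von Neumann condition. Stability is equivalent to the Kreiss resolvent condition together with a Muckenhoupt type condition on the inverse of the Lopatinskii matrix. The second condition is redundant when the boundary coefficients decay fast enough. In the absence of glancing the rate $\ell^{-3/2}$ suffices, and this exponent is optimal. In general the resolvent condition alone gives the bound $O(\sqrt n)$ for the powers, and this exponent is optimal too.
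\end{abstract}
\bigskip

We write $\D$, $\Sc$ and $\U$ for the sets $\{|z|<1\}$, $\{|z|=1\}$ and $\{|z|>1\}$, $B_t(w)$ for the open ball of center $w$ and radius $t$, and $m$ for normalized Lebesgue measure on $\Sc$. We set $y(z):=|z|-1$. An arc $I\subset\Sc$ has length $|I|$ and midpoint $\zeta_I$, and
$$
z_I:=(1+|I|)\,\zeta_I .
$$
\emph{Dyadic arcs} are obtained from $\Sc$ by repeated bisection, and their lengths are the \emph{dyadic lengths}. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on the scheme and its boundary conditions.

\section{Introduction}

A finite difference scheme on a half-line is governed by a finite rank perturbation $\T$ of a Toeplitz operator. The scheme is \emph{stable} if $\sup_n\|\T^n\|<\infty$ on $\ell^2$. Stability implies that $\T$ has no spectrum in $\U$ and satisfies the Kreiss resolvent condition
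\begin{equation}\label{kreiss}
\sup_{z\in\U}\ (|z|-1)\,\|(z-\T)^{-1}\|<\infty .
\end{equation}
The classical sufficient condition is the Uniform Kreiss-Lopatinskii Condition \cite{Kr,GKS,Wu,CG}, which forbids any zero of the Lopatinskii determinant in $\overline\U$. Trefethen \cite{Tre} and Kreiss and Wu \cite{KW} suggested that a weaker condition should be enough.

Coulombel and Faye \cite{CF} confirmed this for incoming transport when the determinant has simple zeros on $\Sc\setminus\{1\}$. Their interior scheme is consistent, dissipative and $\ell^1$-stable, and their boundary conditions involve finitely many cells. Under similar assumptions, Coeuret \cite{Coe} treated a simple zero at $1$ for outgoing transport. Bellotti and Tenna \cite{BT} obtained long time asymptotics for some multistep schemes with stable and unstable boundary conditions. These works rely on analytic continuation across the unit circle and on contour deformation.

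Here we find the exact condition for stability. We drop consistency, dissipation and $\ell^1$-stability, we allow glancing, and we allow every boundary condition that is bounded on $\ell^2$. Analytic continuation is then unavailable, and the answer involves a new phenomenon: \eqref{kreiss} is not sufficient, even for the interior schemes of \cite{CF}. What is missing is a condition of Muckenhoupt type.

Weighted inequalities have appeared in related problems of operator theory. Nikolski and Treil \cite{NT} showed that a resolvent test for similarity fails for rank one perturbations of unitary operators, and Kalton and Le Merdy \cite{KL} built power bounded operators from weights. Power boundedness for perturbations of isometries, which is related to the special case of an exact shift below, is studied in \cite{CT}. Our proof uses the matrix $A_2$ theorem of Treil and Volberg \cite{TV1,TV2} and the integral resolvent criterion of van Casteren \cite{vC}.

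\subsection{The framework}

Let $r\ge1$ and $p\ge0$. We consider the scheme
\begin{align}
u^{n+1}_j&=\sum_{\ell=-r}^p a_\ell\,u^n_{j+\ell}\,,\qquad j\ge1, \label{int}\\
u^n_\nu&=\sum_{\ell\ge1}b_{\ell,\nu}\,u^n_\ell\,,\qquad \nu=1-r,\dots,0. \label{bc}
\end{align}
The coefficients are complex, and each $(b_{\ell,\nu})_{\ell\ge1}$ is an arbitrary square summable sequence. We normalize the stencil by $a_{-r}\neq0$, and $a_p\ne0$ if $p\ge1$. In \cite{CF}, $b_{\ell,\nu}=0$ for $\ell>p$.

Let $\X:=\ell^2(\{j\ge1-r\})$, and define $\B:\X\to\C^r$ by
$$
\B u:=\Big(u_\nu-\sum_{\ell\ge1}b_{\ell,\nu}u_\ell\Big)_{1-r\le\nu\le0}.
$$
An element of $\operatorname{Ker}\B$ is determined by its interior values $(u_j)_{j\ge1}$. This identifies $\operatorname{Ker}\B$ with $\ell^2(\N^*)$, with equivalent norms, and the scheme reads $u^{n+1}=\T u^n$ on that space. Since $a_{-r}\ne0$, $\T$ can be any bounded operator whose matrix agrees with the Toeplitz matrix of \eqref{int} outside the first $r$ rows.

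The interior and boundary symbols are
$$
F(\kappa):=\sum_{\ell=-r}^pa_\ell\kappa^\ell,\qquad b(\kappa):=\B e_\kappa,\quad\text{where } e_\kappa:=(\kappa^{j+r-1})_{j\ge1-r}.
$$
The function $b$ belongs to the Hardy space $H^2(\D;\C^r)$, so it has boundary values in $L^2(\Sc)$.

\subsection{Assumption and main results}

Our only standing assumption is necessary for stability, because $F(\Sc)$ is the essential spectrum of $\T$.

\begin{assumption}[von Neumann condition]\label{hyp}
$|F(\kappa)|\le1$ for all $\kappa\in\Sc$.
\end{assumption}

For $z\in\U$, Rouch\'e's theorem shows that the equation $F(\kappa)=z$ has $r$ roots in $\D$, called \emph{stable}, and none on $\Sc$. Hence the space $\E^s(z)$ of all $u\in\X$ such that
\begin{equation}\label{mode}
z\,u_j=\sum_{\ell=-r}^pa_\ell\,u_{j+\ell}\,,\qquad j\ge1,
\end{equation}
has dimension $r$. We introduce three conditions. The first one is the Godunov-Ryabenkii condition.

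\begin{itemize}
\item[(GR)] For all $z\in\U$, the map $\B|_{\E^s(z)}$ is invertible. Its inverse is denoted by $\Phi(z):\C^r\to\E^s(z)$.
\item[(K)] There is $C$ such that for $1<|z|\le2$,
$$
(|z|-1)^2\int_{\Sc}\frac{\|\Phi(z)\,b(\kappa)\|^2}{|z-F(\kappa)|^2}\,\md m(\kappa)\le C .
$$
\item[(M)] There is $C$ such that for all arcs $I$, all $0<\varepsilon\le|I|\le1$ and all $g\in\C^r$,
$$
\frac1{|I|}\int_I\varepsilon\,\|\Phi((1+\varepsilon)\zeta)\,g\|^2\,|\md\zeta|\le C\,|I|\,\|\Phi(z_I)\,g\|^2 .
$$
\end{itemize}

By Lemma \ref{lem:res} below, (GR) and (K) together are equivalent to \eqref{kreiss}. Condition (M) says that the averages of the $r\times r$ weight $y(z)\Phi(z)^*\Phi(z)$ over $I$ are dominated by its value at $z_I$. For the exact shift $F(\kappa)=\kappa^{-1}$ this weight is comparable to $|b(1/z)|^{-2}$. Then (K) controls averages of $|b|^2$ and (M) controls averages of $|b|^{-2}$, as in Muckenhoupt's $A_2$ condition.

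\begin{theorem}\label{thm1}
Under Assumption \ref{hyp}, the operator $\T$ is power bounded if and only if {\rm(GR)}, {\rm(K)} and {\rm(M)} hold.
\end{theorem}

The next result describes what the resolvent condition gives by itself. Let $q$ be the largest multiplicity of a root $\kappa\in\Sc$ of $F(\kappa)=z$ with $z\in\Sc$, and $q:=1$ if there is no such root. Thus $q=1$ means that there is no glancing.

\begin{theorem}\label{thm2}
Let Assumption \ref{hyp} and \eqref{kreiss} hold. Then $\|\T^n\|=O(\sqrt n)$. Moreover, $\T$ is power bounded in each of the following cases:
\begin{itemize}
\item[\rm(a)] $b_{\ell,\nu}=O(\ell^{-q-1/2})$ for every $\nu$;
\item[\rm(b)] the stable roots stay in a compact subset of $\D$ as $z$ ranges over $\U$.
\end{itemize}
\end{theorem}

Case (b) covers dissipative approximations of outgoing transport. For incoming transport at velocity $a>0$, with $\lambda=\Delta t/\Delta x$, consistency and dissipation read
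\begin{equation}\label{diss}
F(1)=1,\qquad F'(1)=-\lambda a<0,\qquad |F|<1\ \text{ on }\Sc\setminus\{1\},
\end{equation}
so that $q=1$. The theorem of \cite{CF} is a special case of (a), see Corollary \ref{cor}. The exponents $3/2$ and $1/2$ cannot be improved.

\begin{theorem}\label{thm3}
{\rm(i)} For every scheme satisfying \eqref{diss} and every $s<3/2$, there are real coefficients $b_{\ell,\nu}=O(\ell^{-s})$ such that \eqref{kreiss} holds and $\T$ is not power bounded.

{\rm(ii)} For $F(\kappa)=\kappa^{-1}$ and every $\theta<1/2$, there is a boundary condition \eqref{bc} such that \eqref{kreiss} holds and $\|\T^n\|$ is not $O(n^\theta)$.
\end{theorem}

For general Hilbert space operators, \eqref{kreiss} allows the growth $n^\theta$ for any $\theta<1$, see \cite{BM}. We do not claim that the exponent in (a) is optimal when $q\ge2$. Systems, multistep schemes and the pointwise Green's function bounds of \cite{CF} are not considered.

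Section \ref{sec2} proves the necessity in Theorem \ref{thm1} and develops tools for localizing resolvent estimates on the circle. Section \ref{sec3} proves the local estimates and Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec4} contains examples and the proof of Theorem \ref{thm3}.

\section{Spectral analysis}\label{sec2}

\subsection{The resolvent}

We write $R(z):=(z-\T)^{-1}$ and regard its values as elements of $\operatorname{Ker}\B\subset\X$. When $R(z)$ is applied to $u\in\X$, it acts on the interior values of $u$. For $f\in\ell^2(\N^*)$ we set
$$
\widehat f(\kappa):=\sum_{j\ge1}f_j\,\kappa^{-(j+r-1)},\qquad
R_0(z)f:=\int_{\Sc}\frac{\widehat f(\kappa)\,e_\kappa}{z-F(\kappa)}\,\md m(\kappa)\in\X ,
$$
the integral being taken entry by entry. Thus $R_0(z)f$ is the restriction of the solution to the resolvent equation on the whole line.

\begin{lemma}\label{lem:res}
Condition {\rm(GR)} holds if and only if $\T$ has no spectrum in $\U$. In that case, {\rm(K)} is equivalent to \eqref{kreiss}, and for $z\in\U$,
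\begin{equation}\label{formula}
R(z)=R_0(z)-\Phi(z)\B R_0(z),\qquad \B R_0(z)f=\int_{\Sc}\frac{b\,\widehat f}{z-F}\,\md m .
\end{equation}
Moreover, if $u\in\X$ solves \eqref{mode} with some $w\in\C$ in place of $z$, then
\begin{equation}\label{identity}
\Phi(z)\B u=u-(z-w)R(z)u .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\B|_{\E^s(z)}$ is the kernel of $z-\T$. If it is trivial, the right hand side of the first formula in \eqref{formula} solves the resolvent equation and the boundary conditions. This proves the first claim and \eqref{formula}. The right hand side of \eqref{identity} belongs to $\E^s(z)$ and is mapped by $\B$ to $\B u$, which proves \eqref{identity}.

By the Cauchy-Schwarz inequality, (K) and \eqref{formula} give \eqref{kreiss}. Conversely, let $\varphi\in L^2(\Sc,m)$ and $u:=\int\varphi\,e_\kappa(z-F)^{-1}\md m$. Then $u$ solves the interior resolvent equation with a source $f$ such that $\|f\|\le\|\varphi\|$, and $\Phi(z)\B u=u-R(z)f$. Under \eqref{kreiss}, the operator $\varphi\mapsto\int\Phi(z)b\,\varphi\,(z-F)^{-1}\md m$ therefore has norm $\lesssim1/y(z)$. Its rank is at most $r$, so its Hilbert-Schmidt norm obeys the same bound. This is (K).
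\end{proof}

Under \eqref{kreiss}, the identity \eqref{identity} and the resolvent identity give, for $z,w\in\U$,
\begin{equation}\label{harnack}
\|\Phi(z)g\|\lesssim\Big(1+\frac{|z-w|}{y(z)}\Big)\|\Phi(w)g\|,\qquad
\|R(z)f\|\lesssim\Big(1+\frac{|z-w|}{y(z)}\Big)\|R(w)f\| .
\end{equation}
The link with the powers of $\T$ is Parseval's formula
\begin{equation}\label{parseval}
\int_{\Sc}\|R((1+\varepsilon)\zeta)f\|^2\,\md m(\zeta)=\sum_{n\ge0}(1+\varepsilon)^{-2n-2}\,\|\T^nf\|^2 .
\end{equation}

\begin{lemma}[Necessity]\label{lem:nec}
If $\|\T^n\|=O(n^\theta)$ with $\theta\ge0$, then the inequality in {\rm(M)} holds with $C\varepsilon^{-2\theta}$ in place of $C$.
\end{lemma}

\begin{proof}
Let $u:=\Phi(z_I)g$ and $w:=(1+\varepsilon)\zeta$ with $\zeta\in I$. By \eqref{identity}, $\|\Phi(w)g\|\lesssim\|u\|+|I|\,\|R(w)u\|$. By \eqref{parseval}, $\varepsilon\int_I\|R(w)u\|^2|\md\zeta|\lesssim\varepsilon^{-2\theta}\|u\|^2$.
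\end{proof}

\subsection{The characteristic roots}

Let $\Sigma\subset\Sc$ be the finite set that consists of $1$, the critical values of $F$ of modulus one and, unless $|F|\equiv1$ on $\Sc$, the points of $F(\Sc)\cap\Sc$. The next lemma is proved in Appendix \ref{app}. The number $\varepsilon_i$ measures the damping of the $i$-th mode.

\begin{lemma}\label{lem:roots}
There is $c_0\in(0,1)$ with the following property. Let $\zeta_0\in\Sc\setminus\Sigma$, $d:=\dist(\zeta_0,\Sigma)$ and $\mathcal D:=B_{c_0d}(\zeta_0)$. The $r+p$ roots of $F(\kappa)=z$ are holomorphic functions $\kappa_i$ on $\mathcal D$, and there are numbers $0<\gamma_i\lesssim1/d$ and $\varepsilon_i\ge0$ such that, for $z,w\in\mathcal D$ and uniformly in $\zeta_0$:
\begin{itemize}
\item[\rm(i)] $|\kappa_i(z)-\kappa_i(w)|\approx\gamma_i|z-w|$, and $|\kappa_i(z)-\kappa_j(z)|\gtrsim\gamma_id$ for $j\ne i$;
\item[\rm(ii)] $\big|1-|\kappa_i(z)|\big|\approx\gamma_i\,(y(z)+\varepsilon_i)$ if $|z|\ge1$;
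\item[\rm(iii)] $0\le1-|z|\lesssim\varepsilon_i$ if $|\kappa_i(z)|=1$;
\item[\rm(iv)] if $\varepsilon_i\le c_0d$, then $(\gamma_id)^q\lesssim d$ and, in case {\rm(b)} of Theorem \ref{thm2}, $\kappa_i$ is not stable.
\end{itemize}
\end{lemma}

\subsection{A quadratic estimate}

Since $\T$ is a finite rank perturbation of a banded Toeplitz operator, $\T^*\T-\T\T^*$ has finite rank. This is enough to turn a resolvent bound into a quadratic estimate in the sense of McIntosh \cite{McI}. For related results on finite rank perturbations, see \cite{AB}.

\begin{lemma}\label{lem:quad}
Let $Y$ be a bounded operator on a Hilbert space such that $\|s(s+Y)^{-1}\|\le K$ for all $s>0$ and $\operatorname{rank}(Y^*Y-YY^*)\le n$. Set $\psi_s:=sY(s+Y)^{-2}$. Then
$$
\int_0^\infty\|\psi_sf\|^2\,\frac{\md s}s\le C(K,n)\,\|f\|^2 .
$$
\end{lemma}

\begin{proof}
In this proof constants depend on $K$ and $n$ only. Define
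$$
Q:=s^2(s^2+Y^*Y)^{-1},\qquad\widetilde Q:=s^2(s^2+YY^*)^{-1},\qquad U(t):=1+(1-t)Q+t\widetilde Q,
$$
and the seminorm
$$
[v]_s^2:=\big\langle\big(Q(1-Q)+\widetilde Q(1-\widetilde Q)\big)v,v\big\rangle=s^{-2}\|YQv\|^2+s^{-2}\|Y^*\widetilde Qv\|^2 .
$$
We have $s\partial_sQ=2Q(1-Q)$, and likewise for $\widetilde Q$. For $t\in[1/3,2/3]$ it follows that $-s\partial_s\langle U(t)^{-1}f,f\rangle\ge\frac23[U(t)^{-1}f]_s^2$. Since $U(t)\ge1$,
\begin{equation}\label{monotone}
\int_0^\infty[U(t)^{-1}f]_s^2\,\frac{\md s}s\le\frac32\|f\|^2,\qquad \tfrac13\le t\le\tfrac23 .
\end{equation}

We extend this bound to $t=-1$. Let $x:=(s+Y)^{-1}f$, so that $\|(s^2+Y^*Y)^{1/2}x\|\lesssim\|f\|$. Then
$$
\|f\|^2=\langle x,sf+Y^*f\rangle\lesssim\|f\|\,\big(\langle Qf,f\rangle^{1/2}+\langle(1-\widetilde Q)f,f\rangle^{1/2}\big).
$$
Hence $U(-1)=2Q+1-\widetilde Q\ge c$ for some $c=c(K)\in(0,1)$. Write
$$
U(t)=(1+Q)^{1/2}(1-tD)(1+Q)^{1/2},\qquad D:=(1+Q)^{-1/2}(Q-\widetilde Q)(1+Q)^{-1/2}.
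$$
The operator $D$ is self-adjoint of rank at most $n$, with $\|D\|\le1$ and $1+D\ge c/2$. Thus $\det(1-tD)\,U(t)^{-1}$ is a polynomial in $t$ of degree at most $n$. The determinant is at most $2^n$ on $[0,1]$ and at least $(c/2)^n$ at $t=-1$. By Lagrange interpolation at $n+1$ fixed points $t_j\in[1/3,2/3]$, the operator $U(-1)^{-1}$ is a linear combination of the $U(t_j)^{-1}$ with scalar coefficients bounded uniformly in $s$. So \eqref{monotone} holds for $t=-1$ with a larger constant.

Finally, let $v:=U(-1)^{-1}f$. Then $f=2Qv+s^{-2}YY^*\widetilde Qv$, and
$$
\psi_sf=2s^2(s+Y)^{-2}\,\frac{YQv}s+Y^2(s+Y)^{-2}\,\frac{Y^*\widetilde Qv}s .
$$
Therefore $\|\psi_sf\|\lesssim[v]_s$.
\end{proof}

\subsection{Localization}

From here to the end of Section \ref{sec3} we assume \eqref{kreiss}. For a dyadic arc $J$ and a dyadic length $\varepsilon\le|J|$, set
$$
S(J,\varepsilon):=\sup_{\|f\|=1}\ \varepsilon\int_J\|R((1+\varepsilon)\zeta)f\|^2\,|\md\zeta| ,
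$$
and define $S^*(J,\varepsilon)$ in the same way with $R(\cdot)^*$. The proofs in this subsection only use \eqref{kreiss} and the finite rank of $\T^*\T-\T\T^*$, so they apply to $S^*$ as well.

\begin{lemma}\label{lem:glue}
For dyadic lengths $\varepsilon\le\delta\le|J|$, we have $S(J,\varepsilon)\lesssim S(J,\delta)\,(1+\max_IS(I,\varepsilon))$, where $I$ ranges over the dyadic subarcs of $J$ of length $\delta$.
\end{lemma}

\begin{proof}
Let $w=(1+\varepsilon)\zeta$ and $z=(1+\delta)\zeta'$ with $\zeta,\zeta'\in I$. From $R(w)=R(z)+(z-w)R(w)R(z)$ we get
$$
\varepsilon\int_I\|R(w)f\|^2|\md\zeta|\lesssim(1+S(I,\varepsilon))\,\delta^2\,\|R(z)f\|^2 .
$$
Average over $\zeta'\in I$ and sum over $I$.
\end{proof}

Given $\zeta_0\in\Sc$, Lemma \ref{lem:quad} applies to $Y:=1-\overline{\zeta_0}\,\T$, uniformly in $\zeta_0$. For $w=(1+\omega)\zeta_0\in\U$ we have $\zeta_0R(w)=(\omega+Y)^{-1}$ and
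$$
(\omega+Y)^{-1}=-\frac{(s-\omega)^2}{s\,\omega}\,(\omega+Y)^{-1}\psi_s+\frac1\omega\,(s^2+\omega Y)(s+Y)^{-2}.
$$
Consequently
\begin{equation}\label{loc}
\|R(w)f\|\lesssim\|R(w)\psi_sf\|+\|f\|/s\qquad\text{if } |w-\zeta_0|\approx s .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $\mathcal F$ be a family of dyadic subarcs of $J$ of length at least $\varepsilon$. Assume that it has at most $n$ members of each length, and that any dyadic subarc of $J$ containing a member is a member. If $S(I,\varepsilon)\le C_0$ for all dyadic $I\subset J$ with $|I|\ge\varepsilon$ and $I\notin\mathcal F$, then $S(J,\varepsilon)\le C_n(1+C_0)$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $\mathcal F$ is empty, take $I=J$. Otherwise let $\zeta_0$ be the midpoint of a shortest member. Consider the maximal dyadic arcs $J'\subset J$ with $\varepsilon\le|J'|\le\dist(J',\zeta_0)$. They satisfy $\dist(J',\zeta_0)\approx|J'|$, so there are boundedly many of each length. They cover $J$ up to boundedly many arcs of length $\varepsilon$, whose contribution is bounded by \eqref{kreiss}.

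For each length occurring in $\mathcal F$, one member contains $\zeta_0$. Thus $J'$ contains at most $n-1$ members of each length, and $S(J',\varepsilon)\le C_{n-1}(1+C_0)$. By \eqref{loc},
$$
\varepsilon\int_{J'}\|R((1+\varepsilon)\zeta)f\|^2|\md\zeta|\lesssim S(J',\varepsilon)\int_{|J'|}^{2|J'|}\|\psi_sf\|^2\frac{\md s}s+\frac\varepsilon{|J'|}\|f\|^2 .
$$
Sum over $J'$ and apply Lemma \ref{lem:quad}.
\end{proof}

\begin{lemma}\label{lem:width}
For every $\eta>0$ there is $n(\eta)$ such that, for any unit vector $f$ and any dyadic length $\delta$, at most $n(\eta)$ dyadic arcs $I$ of length $\delta$ satisfy $\delta\,\|R(z_I)f\|\ge\eta$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of midpoints of these arcs, with the arc length distance, and let $\zeta_0\in Z$. If the distance from $\zeta_0$ to some point of $Z$ lies in $[2^k\delta,2^{k+1}\delta)$, then \eqref{loc} gives $\eta\lesssim\|\psi_sf\|+2^{-k}$ for all $s$ in that interval. By Lemma \ref{lem:quad}, this happens for at most $n_1=n_1(\eta)$ values of $k\ge0$.

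A finite set with this property at each of its points has at most $16^{n_1}$ elements. Indeed, if its diameter is $\rho>0$, cover it by $16$ arcs of length $\rho/8$ and keep the part $Z'$ in the most populated one. Each point of $Z'$ is at distance at least $\rho/2$ from some point of $Z$. So $Z'$ has the property with $n_1-1$, and we conclude by induction.
\end{proof}

\section{Square function estimates and proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

The main results will follow from the next proposition.

\begin{proposition}\label{prop}
Under \eqref{kreiss}, $S^*(\Sc,\varepsilon)\lesssim1$ for all dyadic lengths $\varepsilon$. We also have $S(\Sc,\varepsilon)\lesssim1$ in cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm2}, and whenever {\rm(M)} holds for the arcs with $|I|\le\dist(I,\Sigma)$.
\end{proposition}

Lemmas \ref{lem:glue}--\ref{lem:width} will reduce the problem to arcs on which the strongly damped modes can be eliminated. On such an arc, the remaining modes define a matrix $A_2$ weight.

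\subsection{Damped and active roots}

Let $\Lambda\ge1$ be a large number. It is fixed in Section \ref{sec:red}, and until then the constants do not depend on it. A dyadic arc $J_0$ is \emph{remote} if $\Lambda|J_0|\le c_0\dist(J_0,\Sigma)$. We fix a remote arc, apply Lemma \ref{lem:roots} with $\zeta_0=\zeta_{J_0}$, and consider a dyadic arc $J\subset J_0$.

A root $\kappa_i$ is \emph{damped} on $J$ if $\varepsilon_i\ge\Lambda|J|$, and \emph{active} otherwise. A dyadic length $\delta\le|J|$ is \emph{admissible} for $J$ if $\varepsilon_i\le2\Lambda\delta$ for all active roots. We label the active stable roots $\kappa_1,\dots,\kappa_k$. In case (b), Lemma \ref{lem:roots}(iv) gives $k=0$.

By Lemma \ref{lem:roots}(i)--(ii), there is $c_1\in(0,1/2)$ such that every damped root satisfies
\begin{equation}\label{damped}
\big|1-|\kappa_i(z)|\big|\gtrsim\gamma_i\Lambda|J|\qquad\text{on }\mathcal D_J:=B_{c_1\Lambda|J|}(\zeta_J)\subset\mathcal D .
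\end{equation}
For $z\in\mathcal D_J$, let $\E^d(z)$ be the span of the $e_{\kappa_i(z)}$ over the damped stable roots. Identify $\X$ with $H^2(\D)$, so that $e_\kappa$ is the function $x\mapsto(1-\kappa x)^{-1}$. Let $\Theta(z,w)$ be multiplication by
$$
\prod_{i\ \text{damped, stable}}\frac{1-\kappa_i(w)x}{1-\kappa_i(z)x}\,,\qquad z,w\in\mathcal D_J .
$$
This operator is holomorphic in $z$ and maps $\E^d(w)$ onto $\E^d(z)$. By \eqref{damped},
\begin{equation}\label{theta}
\|\Theta(z,w)-1\|\lesssim\frac{|z-w|}{\Lambda|J|}.
\end{equation}

Let $z\in\mathcal D_J\cap\U$ and $i\le k$. For $j\ne i$ we have $1-|\kappa_i|\lesssim\gamma_i\Lambda|J|\lesssim\gamma_id\lesssim|\kappa_i-\kappa_j|$. The distance from $e_{\kappa_i}/\|e_{\kappa_i}\|$ to the span of the other stable modes is the product of the numbers $|\kappa_i-\kappa_j|/|1-\kappa_i\overline{\kappa_j}|$, so it is bounded below. Hence
\begin{equation}\label{riesz}
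\Big\|v+\sum_{i\le k}\xi_i\,e_{\kappa_i(z)}\Big\|^2\approx\|v\|^2+\sum_{i\le k}\frac{|\xi_i|^2}{1-|\kappa_i(z)|}\,,\qquad v\in\E^d(z),\ \xi\in\C^k .
\end{equation}
Finally, a dyadic arc $I\subset J$ is \emph{regular} if
$$
|I|\,\|R(z_I)v\|\le\|v\|/\Lambda\qquad\text{for all }v\in\E^d(\zeta_J).
$$

\subsection{The reduced Lopatinskii matrix}\label{sec:red}

In Sections \ref{sec:red}--\ref{sec:reg}, $\delta$ is admissible for $J$ and $I\subset J$ is a regular arc of length $h\ge\delta$. Let $\widehat I$ be the arc of length $16h$ with the same midpoint, and set
$$
z_*:=z_I,\qquad |g|_*:=\|\Phi(z_*)g\|,\qquad\Omega:=\{(1+y)\zeta:\ \zeta\in\widehat I,\ \delta\le y\le16h\}.
$$
We have $\Omega\subset B_{50h}(\zeta_I)$. For large $\Lambda$, we also have $B_{100h}(\zeta_I)\subset\mathcal D_J$ and $16h\le\min(1,\dist(\widehat I,\Sigma))$.

For $z\in B_{100h}(\zeta_I)$, define an endomorphism $G(z)$ of $\E^s(z_*)$ by
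$$
G(z)v:=\Phi(z_*)\B\,\Theta(z,z_*)v\quad(v\in\E^d(z_*)),\qquad G(z)e_{\kappa_i(z_*)}:=e_{\kappa_i(z_*)}\quad(i\le k).
$$
By \eqref{theta}, the vector $u:=\Theta(z,z_*)v$ is within $O(\|v\|/\Lambda)$ of both $v$ and $\E^d(\zeta_J)$. Regularity and \eqref{kreiss} give $h\|R(z_*)u\|\lesssim\|v\|/\Lambda$. Then \eqref{identity} and \eqref{riesz} give $\|G(z)-1\|\lesssim1/\Lambda$. \emph{We now fix $\Lambda$ so large that $\|G(z)-1\|\le1/2$.} From now on, constants may depend on $\Lambda$, but not on $J_0$, $J$, $I$ or $\delta$.

For $z\in\Omega$, define $E(z):\C^k\to\X$ by $E(z)\xi:=\sum_{i\le k}\xi_i\sqrt{\gamma_ih}\,e_{\kappa_i(z)}$. Admissibility gives $1-|\kappa_i(z)|\approx\gamma_i\,y(z)$, so
$$
\|E(z)\xi\|^2\approx\frac h{y(z)}\,|\xi|^2 .
$$
Define $P(z):\C^r\to\E^d(z_*)$ and $N(z):\C^r\to\C^k$ by
$$
G(z)^{-1}\Phi(z_*)g=P(z)g+E(z_*)N(z)g .
$$
Equip $\C^r$ with the norm $|\cdot|_*$. Then the pair $(P(z),N(z))$ is an isomorphism, bounded with bounded inverse, and holomorphic on $B_{100h}(\zeta_I)$. In particular, $N(z)$ has a bounded right inverse, and $N$ is $O(1/h)$-Lipschitz on $B_{50h}(\zeta_I)$. By construction,
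\begin{equation}\label{PN}
P(z)\B\,\Theta(z,z_*)v=v,\qquad N(z)\B\,\Theta(z,z_*)v=0,\qquad v\in\E^d(z_*).
\end{equation}
The \emph{reduced Lopatinskii matrix} is the $k\times k$ matrix
$$
L(z):=N(z)\,\B\,E(z),\qquad z\in\Omega .
$$
If $k=0$, all terms involving $E$, $N$ or $L$ are absent.

\begin{lemma}\label{lem:L}
Let $z\in\Omega$, $y:=y(z)$ and $g\in\C^r$. Then $L(z)$ is invertible, and with $\xi:=L(z)^{-1}N(z)g$,
\begin{gather}
\Phi(z)g=\Theta(z,z_*)P(z)\big(g-\B E(z)\xi\big)+E(z)\xi,\label{L0}\\
\|\Phi(z)g\|^2\approx|g|_*^2+\frac hy\,|\xi|^2,\qquad\|L(z)^{-1}\|^2\lesssim\frac hy .\label{L1}
\end{gather}
For $w\in B_{50h}(\zeta_I)$,
\begin{equation}\label{L2}
|L(z)^{-1}N(w)g|^2\lesssim\frac yh\Big(\|\Phi(z)g\|^2+\frac{|z-w|^2}{y^2}\,|g|_*^2\Big),
\end{equation}
and the last term can be omitted if $|z-w|\lesssim y$. If $\Gamma$ is the arc $(1+\delta)\widehat I$ or a radial segment in $\Omega$, then for $u\in\X$,
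\begin{equation}\label{L3}
\int_\Gamma|E(w)^*u|^2|\md w|\lesssim h\,\|u\|^2,\qquad\int_\Gamma\frac{\|\Phi(z)\B E(w)\|^2}{(y+|z-w|)^2}\,|\md w|\lesssim\frac h{y^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi(z)g=\Theta(z,z_*)v+E(z)\xi$ with $v\in\E^d(z_*)$ and $\xi\in\C^k$. By \eqref{PN}, $N(z)g=L(z)\xi$ and $P(z)g=v+P(z)\B E(z)\xi$. As $N(z)$ is onto, $L(z)$ is invertible and \eqref{L0} holds.

By \eqref{harnack}, $|g|_*\lesssim\|\Phi(z)g\|\lesssim(h/y)|g|_*$ for all $g$. In particular $|\B E(z)\xi|_*\lesssim\|E(z)\xi\|$. With \eqref{riesz} and \eqref{L0}, this gives the equivalence in \eqref{L1}. It follows that $|\xi|^2\lesssim(h/y)|g|_*^2$, and the right inverse of $N(z)$ gives the bound on $L(z)^{-1}$. Estimate \eqref{L2} follows from \eqref{L1} and the Lipschitz bound on $N$.

By Lemma \ref{lem:roots}(i), the image under $\kappa_i$ of the measure $\gamma_i|\md w|$ on $\Gamma$ gives mass $\lesssim t$ to each ball of radius $t$. The first bound in \eqref{L3} is then Carleson's embedding theorem \cite[Chapter II]{Gar}. It implies $\int_\Gamma\|ZE(w)\|^2|\md w|\lesssim h\|Z\|^2$ for each operator $Z$ of rank at most $r$. If $\Pi$ is the orthogonal projector onto $\E^s(z)$, then \eqref{identity} gives
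$$
\Phi(z)\B E(w)=\Pi E(w)-(z-w)\,\Pi R(z)E(w).
$$
Taking $Z=\Pi$ and $Z=\Pi R(z)$ proves the second bound.
\end{proof}

By \eqref{L2} with $g=\B E(w)\xi$, and by \eqref{harnack}, we also have
\begin{equation}\label{L4}
\|L(z)^{-1}L(w)\|\lesssim1\qquad\text{if }z,w\in(1+\delta)\widehat I\ \text{ and }\ |z-w|\lesssim\delta .
\end{equation}

\subsection{The Muckenhoupt property}

For $\zeta\in\widehat I$ we now write $w:=(1+\delta)\zeta$ and $W(\zeta):=(L(w)L(w)^*)^{-1}$. The average over an arc $I_1$ is denoted by $\langle\cdot\rangle_{I_1}$. We aim at the bounds
\begin{equation}\label{A2}
\int_{\widehat I}\|L(w)^{-1}\|^2|\md\zeta|\lesssim h,\qquad\sup_{I_1\subset\widehat I}\big\|\langle W\rangle_{I_1}^{1/2}\langle W^{-1}\rangle_{I_1}^{1/2}\big\|\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:M}
If {\rm(M)} holds for the subarcs of $\widehat I$, then \eqref{A2} holds.
\end{lemma}

\begin{proof}
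Condition (M) on $\widehat I$, together with \eqref{harnack} and \eqref{L1}, gives $\int_{\widehat I}|L(w)^{-1}N(w)g|^2|\md\zeta|\lesssim h|g|_*^2$. Sum over an orthonormal basis for $|\cdot|_*$ and use the right inverse of $N(w)$. This proves the first bound.

For $|I_1|<\delta$, the second bound follows from \eqref{L4}. Let $y:=|I_1|\ge\delta$ and $z:=z_{I_1}\in\Omega$. By \eqref{L2} and \eqref{L3},
$$
\int_{I_1}\|L(z)^{-1}L(w)\|^2|\md\zeta|\lesssim\frac yh\int_{I_1}\|\Phi(z)\B E(w)\|^2|\md\zeta|\lesssim y .
$$
Hence $\langle W^{-1}\rangle_{I_1}\lesssim L(z)L(z)^*$ as Hermitian matrices.

Next let $|\xi|=1$ and $g:=\B E(z)\xi$. Then $N(z)g=L(z)\xi$ and $|g|_*^2\lesssim\|\Phi(z)g\|^2\approx h/y$. Condition (M) on $I_1$ and \eqref{L1} give
$$
\int_{I_1}|L(w)^{-1}N(w)g|^2|\md\zeta|\lesssim\frac\delta h\int_{I_1}\|\Phi(w)g\|^2|\md\zeta|\lesssim y .
$$
On $I_1$ we have $|(N(w)-N(z))g|^2\lesssim(y/h)^2|g|_*^2\lesssim y/h$. By the first bound in \eqref{A2}, we may therefore replace $N(w)$ by $N(z)$, and we obtain $\int_{I_1}|L(w)^{-1}L(z)\xi|^2|\md\zeta|\lesssim y$. Thus $\langle W\rangle_{I_1}\lesssim(L(z)L(z)^*)^{-1}$, and the second bound follows.
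\end{proof}

\begin{lemma}\label{lem:decay}
In case {\rm(a)} of Theorem \ref{thm2}, $L(w)$ and $L(w)^{-1}$ are uniformly bounded. In particular \eqref{A2} holds.
\end{lemma}

\begin{proof}
We first show that on $\Omega$,
\begin{equation}\label{holder}
\|\Phi(z_*)\B E(z)\|\lesssim1,\qquad\|L(z)-L(z')\|^2\lesssim|z-z'|/h .
\end{equation}
The Taylor coefficients of $b^{(q-1)}$ are $O(\ell^{-3/2})$, so this function is $\frac12$-H\"older on $\overline\D$. Fix $i\le k$ and set $t:=\gamma_ih$, $\kappa_*:=\kappa_i(z_*)$. Lemma \ref{lem:roots}(iv) gives $t^q\lesssim d\,(h/d)^q\le h$, and \eqref{harnack} gives $\|\Phi(z_*)\|\lesssim1/h$ for the Euclidean norm of $\C^r$. Consider the function
$$
x\longmapsto\sqrt t\,\Phi(z_*)\,b(\kappa_*+tx),\qquad|x|\lesssim1,\quad\kappa_*+tx\in\overline\D .
$$
By Taylor's formula, it is a polynomial of degree less than $q$ plus a remainder whose $C^{1/2}$ norm is $\lesssim t^q/h\lesssim1$. By \eqref{identity}, it is bounded when $\kappa_*+tx\in\kappa_i(B_{h/2}(z_*))$, hence on a ball $|x|\le c$. So the polynomial has bounded coefficients, and the whole function is bounded in $C^{1/2}$. With the bounds on $N$, this proves \eqref{holder} and $\|L\|\lesssim1$.

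Fix $\zeta\in\widehat I$ and a unit vector $\xi\in\C^k$. For $\delta\le s\le16h$, set $w_s:=(1+s)\zeta$ and $\mu(s):=|L(w_s)^*\xi|^2$. By \eqref{L1}, $\mu(s)\gtrsim s/h$. By \eqref{L2}, \eqref{L3} and \eqref{holder}, for $\delta\le y\le h$,
$$
\int_y^h\|L(w_y)^{-1}L(w_s)\|^2\frac{\md s}{s^2}\lesssim\frac yh\int_y^h\Big(\frac{\|\Phi(w_y)\B E(w_s)\|^2}{s^2}+\frac1{y^2}\Big)\md s\lesssim\frac1y .
$$
Since $\mu(s)\le\mu(y)\|L(w_y)^{-1}L(w_s)\|^2$, we obtain
$$
\frac yh\log\frac hy\lesssim\mu(y)\lesssim\mu(\delta)+\frac yh ,
$$
where the last inequality is \eqref{holder}. Take $y=\eta h$ with a small constant $\eta$, so that the logarithm absorbs the last term. This gives $\mu(\delta)\gtrsim1$ if $\delta\le\eta h$. If $\delta>\eta h$, then $\mu(\delta)\gtrsim\delta/h\gtrsim1$ as well. Hence $\|L(w)^{-1}\|\lesssim1$.
\end{proof}

\subsection{The estimate on regular arcs}\label{sec:reg}

We use the theorem of Treil and Volberg \cite{TV1,TV2} in the following form. \emph{If $V$ is a $k\times k$ matrix weight on $\Sc$ and $\|\langle V\rangle^{1/2}_{I_1}\langle V^{-1}\rangle^{1/2}_{I_1}\|\le A$ for all arcs $I_1$, then the Riesz projection is bounded on $L^2(V)$, with a bound that depends only on $k$ and $A$.} By modulation, the projections onto intervals of frequencies are then uniformly bounded.

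\begin{lemma}\label{lem:regular}
We have $S^*(I,\delta)\lesssim1$. If $k=0$ or if \eqref{A2} holds, then $S(I,\delta)\lesssim1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the adjoint estimate.} The scheme on the whole line is a contraction. By Parseval's formula, $R_0$ and $R_0^*$ therefore satisfy the required estimates, and only the second term in \eqref{formula} has to be studied. Set
$$
\chi(z)^2:=\int_{\Sc}\frac{|b|_*^2}{|z-F|^2}\,\md m,\qquad\text{so that}\quad|\B R_0(z)f|_*\le\chi(z)\|f\| .
$$
Condition (K) gives $\chi(z_*)\lesssim1/h$. For $|x|\le1$ we have $\delta\int_I|w-x|^{-2}|\md\zeta|\lesssim h^2|z_*-x|^{-2}$, as one sees by distinguishing whether or not $|z_*-x|\le10h$. Hence $\delta\int_I\chi(w)^2|\md\zeta|\lesssim1$.

According to \eqref{L0}, write
$$
\Phi(w)\B R_0(w)=A(w)+E(w)\,\Xi(w),\qquad\Xi(w):=L(w)^{-1}N(w)\B R_0(w).
$$
The left hand side has norm $\lesssim1/\delta$, so \eqref{L1} gives $\|\Xi(w)\|^2\lesssim1/(h\delta)$. By \eqref{L0},
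$$
\|A(w)\|^2\lesssim\chi(w)^2+\frac{\|\Phi(z_*)\B E(w)\|^2}{h\,\delta}.
$$
It now follows from \eqref{L3} that
$$
\delta\int_I\|A(w)\|^2|\md\zeta|\lesssim1,\qquad\delta\int_I\|\Xi(w)^*E(w)^*u\|^2|\md\zeta|\lesssim\|u\|^2 .
$$
This proves $S^*(I,\delta)\lesssim1$ and settles the case $k=0$. It remains to deduce from \eqref{A2} that
\begin{equation}\label{goal}
h\int_I|\Xi(w)f|^2|\md\zeta|\lesssim\|f\|^2 .
\end{equation}

\emph{Step 2: reduction to a Cauchy transform.} Let $\mathcal E:=\{\kappa\in\Sc:|F(\kappa)-\zeta_I|\le4h\}$, and set $\widetilde b(\kappa):=N(F(\kappa))\,b(\kappa)$ on $\mathcal E$. Let $\zeta\in I$. Outside $\mathcal E$ we have $|w-F|\approx|z_*-F|$. On $\mathcal E$ we have $\|N(w)-N(F)\|/|w-F|\lesssim1/h\lesssim1/|z_*-F|$. Therefore
$$
\Big|N(w)\B R_0(w)f-\int_{\mathcal E}\frac{\widetilde b\,\widehat f}{w-F}\,\md m\Big|\lesssim\chi(z_*)\|f\|\lesssim\frac{\|f\|}h .
$$
By the first bound in \eqref{A2}, this error contributes $O(\|f\|^2)$ to \eqref{goal}. By duality, it suffices to prove that for $\varphi\in L^2(I;\C^k)$,
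\begin{equation}\label{dual}
h\int_{\mathcal E}|\widetilde b^{\,*}\,\Psi(F)|^2\md m\lesssim\int_I|\varphi|^2|\md\zeta|,\qquad\Psi(x):=\int_I\frac{(L(w)^*)^{-1}\varphi(\zeta)}{\overline w-\overline x}\,|\md\zeta| .
\end{equation}
The function $\Psi$ is antiholomorphic for $|x|<1+\delta$.

\emph{Step 3: the weighted estimate.} If $\kappa\in\mathcal E$, then $\kappa=\kappa_i(F(\kappa))$ for some $i$. This root is active by \eqref{damped}, so Lemma \ref{lem:roots}(iii) gives $1-|F(\kappa)|\lesssim\delta$. Cut $\widehat I$ into arcs $I_j$ of length $\delta$. Let $w_j:=z_{I_j}$, and let $\mathcal E_j$ be the part of $\mathcal E$ where $F/|F|\in I_j$. On $\mathcal E_j$ we have $|F-w_j|\lesssim\delta$. Hence \eqref{L2} and (K) give
$$
h\int_{\mathcal E_j}|L(w_j)^{-1}\widetilde b|^2\md m\lesssim\delta\int_{\mathcal E_j}\|\Phi(w_j)b\|^2\md m\lesssim\delta .
$$
The left hand side of \eqref{dual} is thus $\lesssim\delta\sum_j\sup_{\mathcal E_j}|L(w_j)^*\Psi(F)|^2$. Apply the mean value inequality on the balls $B_{\delta/2}(F(\kappa))$. These balls lie in the sector over $\widehat I$, within $O(\delta)$ of the corresponding $w_j$. Using \eqref{L4} and polar coordinates, we get
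\begin{equation}\label{abel}
h\int_{\mathcal E}|\widetilde b^{\,*}\,\Psi(F)|^2\md m\lesssim\sup_{0<t<1+\delta}\int_{\widehat I}|W(\zeta)^{-1/2}\Psi(t\zeta)|^2|\md\zeta| .
\end{equation}

The circle is tiled by an even number of copies of $\widehat I$, so we may extend $W$ to $\Sc$ by successive reflections. On any arc, the averages of $W$ and $W^{-1}$ are bounded by three times their averages on one subarc of $\widehat I$. Hence the Treil-Volberg theorem applies to $V=W^{-1}$. Let $\phi(\zeta):=\zeta\,(L(w)^*)^{-1}\varphi(\zeta)$ on $I$, and $\phi:=0$ elsewhere. Its norm in $L^2(W^{-1})$ is the $L^2$ norm of $\varphi$, and
$$
\Psi(t\zeta)=\frac1{1+\delta}\sum_{n\ge0}\Big(\frac t{1+\delta}\Big)^n\zeta^{-n}\int_{\Sc}x^n\,\phi(x)\,|\md x| .
$$
Up to the factor $2\pi/(1+\delta)$, this is a convex combination of the projections of $\phi$ onto the frequency intervals $[-n,0]$. So the right hand side of \eqref{abel} is $\lesssim\int_I|\varphi|^2|\md\zeta|$, which proves \eqref{dual}.
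\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{prop}]
Under any of the stated hypotheses, Lemmas \ref{lem:M}--\ref{lem:regular} give $S(I,\delta)\lesssim1$ on regular arcs. The bound $S^*(I,\delta)\lesssim1$ requires only \eqref{kreiss}. We globalize the bound on $S$ in three steps; the argument for $S^*$ is the same.

First, $S(J,\delta)\lesssim1$ whenever $\delta$ is admissible for $J$. Let $\mathcal F$ consist of the dyadic arcs $I\subset J$ that contain a nonregular arc $I'$ with $|I'|\ge\delta$. By \eqref{harnack}, $|I'|\,\|R(z_{I'})v\|\lesssim|I|\,\|R(z_I)v\|$ for all $v$. So for each $I\in\mathcal F$, some vector $v$ in a fixed orthonormal basis of $\E^d(\zeta_J)$ satisfies $|I|\,\|R(z_I)v\|\gtrsim1$. By Lemma \ref{lem:width}, $\mathcal F$ has boundedly many members of each length. The other arcs of length at least $\delta$ are regular, and Lemma \ref{lem:tree} applies.

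Second, $S(J,\varepsilon)\lesssim1$ for all $J\subset J_0$ and all dyadic lengths $\varepsilon\le|J|$. We use induction on the number of roots active on $J$, which is at most $r+p$. Let $\delta$ be the smallest admissible length with $\delta\ge\varepsilon$. If $\delta=\varepsilon$, we are done. Otherwise $\delta/2$ is not admissible, so some root active on $J$ satisfies $\varepsilon_i>\Lambda\delta$. The subarcs of length $\delta$ thus have fewer active roots, and we conclude by Lemma \ref{lem:glue}.

Third, the dyadic arcs that are not remote have boundedly many members of each length, and any dyadic arc containing one of them is not remote. Lemma \ref{lem:tree} with $J=\Sc$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The necessity in Theorem \ref{thm1} follows from Lemmas \ref{lem:res} and \ref{lem:nec}. Assume now \eqref{kreiss}, or equivalently (GR) and (K). Proposition \ref{prop} and Parseval's formula, with $\varepsilon\approx1/(n+1)$, give
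$$
\sum_{j=0}^n\|(\T^*)^ju\|^2\lesssim(n+1)\|u\|^2 .
$$
In particular $\|\T^n\|=O(\sqrt n)$. Under (M), (a) or (b), the same inequality holds for $\T$. Following \cite{vC}, we then write
$$
(n+1)\,|\langle\T^nf,u\rangle|\le\sum_{j=0}^n\|\T^jf\|\,\|(\T^*)^{n-j}u\|\lesssim(n+1)\,\|f\|\,\|u\| .
$$
Thus $\T$ is power bounded.
\end{proof}

\section{Illustrative examples}\label{sec4}

We assume \eqref{diss} in this section, except where the exact shift is mentioned. For $z\in\overline\U\setminus\{1\}$, no root lies on $\Sc$. As $z\to1$ in $\U$, exactly one root approaches $\Sc$. It is stable and satisfies
\begin{equation}\label{k1}
\begin{gathered}
\kappa_1(z)=1-\frac{z-1}{\lambda a}+O(|z-1|^2),\qquad y(z)\lesssim1-|\kappa_1(z)|,\\
|z-F(\kappa)|\approx|\kappa-\kappa_1(z)|\quad\text{for }\kappa\in\Sc .
\end{gathered}
\end{equation}

\subsection{Simple eigenvalues on the unit circle}

The Lopatinskii determinant $\Delta$ is the determinant of $\B|_{\E^s(z)}$ in a local holomorphic basis. Near $1$ we use $e_{\kappa_1(z)}$ and a basis of the other stable modes, the latter being holomorphic at $1$. If $b$ is continuous on $\overline\D$, then $\Delta$ extends continuously to $1$.

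\begin{corollary}\label{cor}
Assume \eqref{diss} and $b_{\ell,\nu}=O(\ell^{-3/2})$. If $\Delta$ has no zero in $\U\cup\{1\}$ and only simple zeros on $\Sc$, then $\T$ is power bounded.
\end{corollary}

\begin{proof}
Away from $z=1$, we have $\|\Phi(z)\|\lesssim1/y(z)$ and $|z-F|\gtrsim1$ on $\Sc$. Near $1$, both $\|\Phi(z)\|^2$ and $\int|b|^2|z-F|^{-2}\md m$ are $\lesssim(1-|\kappa_1|)^{-1}\lesssim1/y(z)$. So (K) holds, and Theorem \ref{thm2}(a) applies.
\end{proof}

This contains \cite[Theorem 1]{CF}. It also covers schemes that are not $\ell^1$-stable, such as the Lax-Wendroff scheme.

\subsection{Fractional extrapolation}

Let $\beta(\kappa)=\sum_{\ell\ge0}\beta_\ell\kappa^\ell\in H^2(\D)$ have no zero in $\D$, with $\beta_0=1$. Consider the conditions
\begin{equation}\label{transl}
\sum_{\ell\ge0}\beta_\ell\,u_{\nu+\ell}=0,\qquad\nu=1-r,\dots,0,
\end{equation}
which are translatory in the terminology of \cite{GT}. Solving a triangular system puts them in the form \eqref{bc}, where $b_{\ell,\nu}$ is a fixed linear combination of $\beta_\ell,\dots,\beta_{\ell+r-1}$. Multiplying $\B$ by an invertible matrix does not affect (GR), (K) or (M). So we may take the left hand side of \eqref{transl} as $\B u$, and then $b(\kappa)=\beta(\kappa)(1,\kappa,\dots,\kappa^{r-1})$.

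The left shift $\mathsf S$ acts on $\E^s(z)$, with the stable roots as eigenvalues, and $\B u$ consists of the first $r$ entries of $\beta(\mathsf S)u$. The first $r$ entries determine an element of $\E^s(z)$, and this remains true in the limit $z=1$. Hence (GR) holds, and $\Phi$ is bounded away from $z=1$ for $|z|\le2$. If $\beta$ is bounded or if $r=1$, then near $1$,
\begin{equation}\label{Phibeta}
\|\Phi(z)\|^2\approx\frac1{(1-|\kappa_1|)\,|\beta(\kappa_1)|^2}.
\end{equation}
Let $\mathcal P$ denote the Poisson integral. By \eqref{k1}, the left hand side of (K) is bounded near $1$ by a constant times
\begin{equation}\label{Kbeta}
\Big(\frac{y(z)}{1-|\kappa_1|}\Big)^2\,\frac{\mathcal P[|\beta|^2](\kappa_1)}{|\beta(\kappa_1)|^2},
\end{equation}
and it is comparable to \eqref{Kbeta} if $r=1$.

Take $r=1$ and $\beta(\kappa)=(1-\kappa)^\theta$ with $\theta>-1/2$. This family contains the Dirichlet ($\theta=0$) and Neumann ($\theta=1$) conditions. \emph{It is stable exactly when $\theta<1/2$.} Indeed, for $\theta\ge1/2$ the quantity \eqref{Kbeta} is unbounded as $z\downarrow1$. For $|\theta|<1/2$ it is bounded, because $|\beta|^2\approx\operatorname{Re}(1-\kappa)^{2\theta}$. To check (M), let $\varepsilon\le|I|\le\dist(I,1)$ and $w\in(1+\varepsilon)I$. Then $|\beta(\kappa_1(w))|\approx|\beta(\kappa_1(z_I))|$ and
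$$
1-|\kappa_1(z_I)|\lesssim1-|\kappa_1(w)|+|I|\lesssim\frac{|I|}\varepsilon\,(1-|\kappa_1(w)|).
$$
This gives (M) on the arcs required by Proposition \ref{prop}. For $0<\theta<1/2$, the scheme is thus stable although $\Delta(1)=0$.

\subsection{Proof of Theorem \ref{thm3}}

Choose $\alpha,d\in(0,1)$ with $\alpha+d>1$. Let $\mathcal C\subset\Sc$ be a Cantor set containing $1$, carrying a probability measure $\sigma$ such that $\sigma(B_t(\zeta))\approx t^d$ for $\zeta\in\mathcal C$ and $t\le1$. We take both invariant under complex conjugation. Set $\varrho(\kappa):=\dist(\kappa,\mathcal C)$. A covering argument gives
\begin{equation}\label{cantor}
m\{\zeta\in\Sc:\ |\zeta-1|\le t,\ \varrho(\zeta)\le\varepsilon\}\approx\varepsilon^{1-d}\,t^d,\qquad0<\varepsilon\le t\le2 .
\end{equation}
Fix $\tau\in(d,1)$ and define on $\D$
$$
H(\kappa):=\int(1-\kappa\overline\zeta)^{-\tau}\,\md\sigma(\zeta),\qquad\beta:=H^{-\alpha/(2(\tau-d))}.
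$$
The argument of the integrand is at most $\tau\pi/2$ in modulus. Hence $\operatorname{Re}H\approx|H|\approx\varrho^{d-\tau}$, and $|H^{(j)}|\lesssim\varrho^{d-\tau-j}$ for $j=1,2$. So $\beta$ has real Taylor coefficients, $\beta(0)=1$, and
$$
|\beta|^2\approx\varrho^\alpha,\qquad|\beta''|\lesssim\varrho^{\alpha/2-2}.
$$
By Cauchy's formula and \eqref{cantor},
\begin{equation}\label{coef}
|\beta_\ell|\lesssim\ell^{-2}\int_{|\kappa|=1-1/\ell}\varrho^{\alpha/2-2}\,|\md\kappa|\lesssim\ell^{-1-\alpha/2+d}.
\end{equation}

We use this $\beta$ in \eqref{transl}. Since $\varrho(\zeta)^\alpha\le\varrho(\kappa)^\alpha+|\zeta-\kappa|^\alpha$ and $\alpha<1$,
$$
\mathcal P[|\beta|^2](\kappa)\lesssim\varrho(\kappa)^\alpha+(1-|\kappa|)^\alpha\lesssim|\beta(\kappa)|^2 .
$$
By \eqref{Kbeta}, condition (K) holds, and so does \eqref{kreiss}.

Suppose that $\|\T^n\|=O(n^\theta)$ with $\theta\ge0$. Let $I$ be the arc with midpoint $1$ and small length $t$, and let $\varepsilon:=t^2$. For $|x|\le t/2$, \eqref{k1} gives
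$$
\kappa_1((1+\varepsilon){\rm e}^{{\rm i}x})={\rm e}^{-{\rm i}x/(\lambda a)}+O(\varepsilon).
$$
By \eqref{Phibeta} and \eqref{cantor}, we have $\|\Phi((1+\varepsilon)\zeta)\|^2\gtrsim\varepsilon^{-1-\alpha}$ on a subset of $I$ of measure $\gtrsim\varepsilon^{1-d}t^d$. On the other hand, $\|\Phi(z_I)\|^2\approx t^{-1-\alpha}$. Summing the inequality of Lemma \ref{lem:nec} over a basis of $\C^r$, we get
\begin{equation}\label{growth}
(t/\varepsilon)^{\alpha+d-1}\lesssim\varepsilon^{-2\theta}.
\end{equation}
Letting $t\to0$ yields $\theta\ge(\alpha+d-1)/4>0$, so $\T$ is not power bounded. With $\alpha=1-d/2$, the bound \eqref{coef} reads $\beta_\ell=O(\ell^{-3/2+5d/4})$. Taking $d$ small proves (i).

For $F(\kappa)=\kappa^{-1}$ we have $\kappa_1(z)=1/z$, and \eqref{Phibeta} and \eqref{Kbeta} hold for all $1<|z|\le2$. So the same $\beta$ gives \eqref{kreiss}, and \eqref{growth} now holds with $t=1$ and all small $\varepsilon$. Therefore $\theta\ge(\alpha+d-1)/2$. Taking $\alpha$ and $d$ close to $1$ proves (ii).\qed

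\appendix

\section{Proof of Lemma \ref{lem:roots}}\label{app}

Near $\Sc$, the polynomial $\kappa^r(F(\kappa)-z)$ has degree $r+p$ and its roots have modulus $\approx1$. For $p=0$ this uses $|a_0|<1$, which follows from $\sum|a_\ell|^2\le1$. For a small constant $c$, the ball $B_{cd}(\zeta_0)$ contains no critical value of $F$. On it the roots are holomorphic. Since $F\circ\kappa_i$ is the identity, they are injective and have disjoint ranges. Set $\gamma_i:=|\kappa_i'(\zeta_0)|$. Koebe's distortion and one quarter theorems give (i) on a smaller ball, as well as $\gamma_id\lesssim1$.

Let $H:=\pm\log|\kappa_i|$, with the sign that makes $H$ positive in $\U$. This function is harmonic, with $|H|\approx|1-|\kappa_i||$, $\gamma:=|\nabla H(\zeta_0)|\approx\gamma_i$, and $|\nabla^2H|\lesssim\gamma_i/d$ on $B_{cd/4}(\zeta_0)$. Choose $\rho=c_2d$, with $c_2$ small, such that $|\nabla H-\nabla H(\zeta_0)|\le\gamma/100$ on $B_\rho(\zeta_0)$, and take $c_0\le c_2/100$.

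For $z\in\mathcal D\cap\U$, the gradient estimate for positive harmonic functions on $B_{y(z)}(z)$ gives $\gamma\,y(z)\lesssim H(z)$. Also $|H(z)-H(z/|z|)|\lesssim\gamma\,y(z)$. Thus
$$
H(z)\approx\gamma\,y(z)+H(z/|z|).
$$
If $|F|\equiv1$ on $\Sc$, then $F$ is a monomial and $H=0$ on $\Sc$. Otherwise, on each component of $\Sc\setminus\Sigma$, each branch of $\log|\kappa_i|$ is continuous and has no zero. By Puiseux's theorem, near the endpoints its modulus is comparable to a power of the distance to $\Sigma$. In both cases $H\approx H(\zeta_0)$ on $\Sc\cap B_\rho(\zeta_0)$. This proves (ii) with $\varepsilon_i:=H(\zeta_0)/\gamma_i$.

Suppose that $H(z)=0$ with $z\in\mathcal D$. Then $|z|\le1$ by Assumption \ref{hyp}, and $H(\zeta_0)\le\gamma\rho/50$. The function $H$ is positive at the two points $\zeta_0(1\pm{\rm i}\rho/2)\in\U$, so the tangential component of $\nabla H(\zeta_0)$ is at most $\gamma/20$. The derivative of $H$ along the segment from $z$ to $z/|z|$ therefore has modulus at least $\gamma/2$. Hence $\gamma(1-|z|)\le2H(z/|z|)\lesssim\gamma_i\varepsilon_i$, which is (iii).

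The constants above do not change when $c_0$ is decreased. If $\varepsilon_i\le c_0d$, then $\kappa_i(\zeta_0)$ is within $O(c_0)$ of $\Sc$. For small $c_0$, this excludes the stable roots in case (b). By compactness and the definition of $q$, it also gives $|F^{(j)}(\kappa_i(\zeta_0))|\gtrsim1$ for some $1\le j\le q$. The range of $\kappa_i$ contains a ball of radius $\approx\gamma_id$ centered at $\kappa_i(\zeta_0)$, on which $|F-\zeta_0|\le d$. Cauchy's inequality yields $(\gamma_id)^j\lesssim d$. Since $\gamma_id\lesssim1$, this proves (iv).\qed

\end{document}
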